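\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Law}{\operatorname{Law}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ques}[teor]{Question}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teor]{Remark}

\begin{document}

\title[Asymptotic transitivity and the parallelogram law]{Asymptotically transitive finite-dimensional spaces and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-dimensional normed space whose isometries act transitively on the sphere is Euclidean. Cabello S\'anchez, Ferenczi and Randrianantoanina ask in \cite{CFR} whether this theorem is stable, uniformly in the dimension, when isometries are replaced by $(1+\delta)$-isomorphisms. We prove that the least $\delta$ for which such maps act transitively is equivalent, up to absolute constants, to the defect of the parallelogram law. It follows that the Banach--Mazur distance to the Euclidean space is at most $n^{C\delta}$ in dimension $n$, and can be as large as $n^{c\delta}$. The proof relies on the solution of Bourgain's slicing problem.
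\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the stability of the finite-dimensional case of Mazur's rotation problem. We determine which finite-dimensional normed spaces look almost the same from every point of their unit sphere, with estimates that do not depend on the dimension.

\subsection{Transitivity in finite dimension}
All spaces are real. A Banach space $X$ is \emph{transitive} if its surjective linear isometries act transitively on the unit sphere $S_X$. Mazur's problem, which is open, asks whether a separable transitive space must be a Hilbert space; see the survey \cite{CFR}. In finite dimension the answer is positive, since by Auerbach's theorem the isometry group preserves an inner product.

A linear automorphism $T$ of $X$ is a \emph{$\delta$-isometry} if $\|T\|,\|T^{-1}\|\le1+\delta$. The following definition appears in \cite{CFR}, and is a quantitative form of a notion of Talponen \cite{T}.

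\begin{defin}
The space $X$ is \emph{$\delta$-asymptotically transitive} if for all $x,y\in S_X$ there is a $\delta$-isometry $T$ with $Tx=y$. We write $\delta(X)$ for the infimum of such $\delta$.
\end{defin}

In finite dimension the infimum is attained. Let $d_X$ denote the Banach--Mazur distance from $X$ to the Euclidean space of the same dimension.

\begin{ques}[{\cite[Problem 5.1]{CFR}}]\label{q:main}
Given $\eta>0$, does there exist $\delta>0$ such that $d_X\le1+\eta$ for every finite-dimensional $\delta$-asymptotically transitive space $X$?
\end{ques}

The difficulty is that $\delta$-isometries do not form a group. Auerbach's argument only gives $d_X\le(1+\delta)^{n+1}$ in dimension $n$ (Lemma \ref{l:auerbach}), which is useless when $n$ is much larger than $1/\delta$.

\subsection{The parallelogram law}
It turns out that $\delta(X)$ is governed by the two-dimensional subspaces of $X$. Put
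\[
\eps(X)=\sup_{(x,y)\ne(0,0)}\frac{\|x+y\|^2+\|x-y\|^2}{2\|x\|^2+2\|y\|^2}-1 .
\]
Thus $1+\eps(X)$ is the von Neumann--Jordan constant of $X$. We have $0\le\eps(X)\le1$, and $\eps(X)=0$ exactly when $X$ is an inner product space. Here is our main result.

\begin{teor}\label{t:main}
There is an absolute constant $C$ such that, for every finite-dimensional normed space $X$,
\[
C^{-1}\delta(X)\le\eps(X)\le C\,\delta(X).
\]
\end{teor}

The first inequality is elementary, and most of the paper is devoted to the second one. As a consequence, Question \ref{q:main} has a positive answer for subspaces of any fixed dimension and a negative answer for the whole space, and we obtain the correct order of growth of $\log d_X$.

\begin{cor}\label{c:BM}
There are absolute constants $c,C>0$ such that the following hold for $0<\delta\le1$.
\begin{enumerate}
\item[(a)] If $X$ is finite-dimensional and $\delta$-asymptotically transitive, then $d_E\le m^{C\delta}$ for every $m$-dimensional subspace $E$ of $X$, including $E=X$.
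\item[(b)] For every $n$ there is an $n$-dimensional $\delta$-asymptotically transitive space $X$ with $d_X\ge n^{c\delta}$.
\end{enumerate}
\end{cor}

\subsection{Infinite-dimensional spaces}
Although its constant does not depend on the dimension, Theorem \ref{t:main} is false in infinite dimension: $\delta(L_p[0,1])=0$ for $1\le p<\infty$. Indeed, Lusky \cite{L} embedded every separable Banach space isometrically in an almost transitive one, and almost transitive spaces satisfy $\delta(X)=0$. By contrast, Theorem \ref{t:main} shows that a normed space $E$ embeds isometrically in no finite-dimensional space $X$ with $\delta(X)<\eps(E)/C$.

Known characterizations of Hilbert spaces by conditions of this kind assume more. For instance, Talponen \cite{T}, extending a theorem of Randrianantoanina \cite{R}, proved that $X$ is a Hilbert space if $\delta(X)=0$ and $X$ has $(1+\eta)$-complemented hyperplanes for all $\eta>0$. Theorem \ref{t:main} gives another such characterization, related to \cite[Problem 5.2]{CFR}.

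\begin{cor}\label{c:ultra}
Let $\X=[X_i]_\U$ be an ultraproduct of finite-dimensional normed spaces. If the isometries of $\X$ of the form $[T_i]_\U$, with $T_i$ linear, act transitively on $S_\X$, then $\X$ is a Hilbert space.
\end{cor}

\subsection{Volumes and almost isometries}
A $\delta$-isometry changes volumes by a factor $e^{O(\delta n)}$. So volumes, unlike inner products, give dimension-free approximate invariants once we take $n$-th roots. We apply this remark to a random vector $W$ with density proportional to $\exp(-n\|w\|^2/2)$.

In Section \ref{s:measure} we show that, when $\delta(X)$ is small, $\|x+W\|^2$ is close to $\|x\|^2+1$ with high probability, for each fixed $x$. This is where the slicing theorem of Klartag and Lehec \cite{KL} is used. In Section \ref{s:qual} we treat vectors $x$ that depend on $W$. Adding a large independent copy of $W$ to $x$ almost removes the dependence, and does not change the defect of the parallelogram law at the pair $(x,W)$. This shows that $\eps(X)$ is small. The linear estimate is obtained in Section \ref{s:linear} by repeating the argument with errors measured against $\eps(X)$. The corollaries are proved in Section \ref{s:cor}.

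\section{Spaces which almost satisfy the parallelogram law}\label{s:easy}

Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line. The space $X$ has finite dimension $n$ and unit ball $B$, and we abbreviate $\delta=\delta(X)$ and $\eps=\eps(X)$. We write
\[
F(x)=\|x\|^2,\qquad P(x,y)=F(x+y)+F(x-y)-2F(x)-2F(y).
\]
The definition of $\eps$, applied to $(x,y)$ and to $(x+y,x-y)$, gives
\begin{equation}\label{e:NJ}
\frac{F(x)+F(y)}{1+\eps}\le\frac{F(x+y)+F(x-y)}2\le(1+\eps)\big(F(x)+F(y)\big).
\end{equation}
In particular $|P(x,y)|\le2\eps(F(x)+F(y))$. Clearly $1+\eps\le d_X^2$. In the other direction, Passer \cite{Pa} obtained a bound of order $1+n^2\eps$ for small $\eps$. We need the following one, which combines Kwapie\'n's theorem with the use of Carath\'eodory's theorem made in \cite{FLM}.

\begin{lemma}\label{l:kwapien}
We have $d_X\le n^{5\eps}$.
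\end{lemma}

\begin{proof}
We may assume that $n\ge2$. If $Y,Y'$ are independent symmetric random vectors, then by \eqref{e:NJ} the numbers $\E F(Y+Y')$ and $\E F(Y)+\E F(Y')$ agree within a factor $1+\eps$. Let $g_i$ be independent standard Gaussian variables. By induction, $\E F(\sum g_ix_i)$ and $\sum F(x_i)$ agree within a factor $(1+\eps)^j$ for families of at most $2^j$ vectors.

The law of $\sum g_ix_i$ depends only on $\sum x_i\otimes x_i$. By Carath\'eodory's theorem for cones, any finite family can be replaced by one with at most $n(n+1)/2+1\le n^2$ vectors without changing $\sum x_i\otimes x_i$ or $\sum F(x_i)$. So the Gaussian type $2$ and cotype $2$ constants of $X$ are at most $(1+\eps)^{j/2}$, where $j=\lceil2\log_2n\rceil\le3\log_2n$. By Kwapie\'n's theorem \cite{Kw}, $d_X$ is at most the product of these two constants.
\end{proof}

In particular, every subspace $E$ of $X$ of dimension at most $3$ carries an inner product $Q$ such that
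\begin{equation}\label{e:Q}
|Q(x,x)-F(x)|\le C\eps F(x),\qquad x\in E.
\end{equation}
The proof of the next lemma follows Kalton's argument \cite{Ka} for quasi-linear functionals on spaces of nontrivial type.

\begin{lemma}\label{l:linear}
Suppose that $\eps\le1/2$. For every $x\in X$ there is a linear functional $\ell_x$ such that
\[
|F(x+y)-F(x)-F(y)-2\ell_x(y)|\le C\eps\big(F(x)+F(y)\big),\qquad y\in X.
\]
\end{lemma}

\begin{proof}
We may assume that $\|x\|=1$. Let $b(y)=\frac14(F(x+y)-F(x-y))$ for $y\in S_X$, and extend $b$ to $X$ so that $b(ty)=tb(y)$ for $t\in\R$. Then $|b(y)|\le\|y\|$. If $E$ contains $x$ and $Q$ is as in \eqref{e:Q}, then $|b(y)-Q(x,y)|\le C\eps\|y\|$ on $E$. Hence the desired inequality holds with $b$ in place of $\ell_x$, and
\[
|b(y+y')-b(y)-b(y')|\le C\eps(\|y\|+\|y'\|).
\]

Let $Y$ be a finitely valued random unit vector with mean zero, and let $Y_i$ be the average of $2^i$ independent copies of $Y$. Symmetrization and \eqref{e:NJ} give $\E F(Y_i)\le4((1+\eps)/2)^i\le4(3/4)^i$. Moreover $|\E b(Y_{i+1})-\E b(Y_i)|\le C\eps\,\E\|Y_i\|$ and $\E b(Y_i)\to0$. Summing over $i$ we get $|\E b(Y)|\le C_1\eps$, with $C_1$ absolute. By homogeneity,
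\[
\Big|\sum b(y_i)\Big|\le C_1\eps\sum\|y_i\|\qquad\text{whenever }\sum y_i=0.
\]
Therefore $y\mapsto\inf\{\sum(b(y_i)+C_1\eps\|y_i\|):\sum y_i=y\}$ is a finite sublinear function. Any linear functional $\ell_x$ below it satisfies $|\ell_x(y)-b(y)|\le C_1\eps\|y\|$, since $b$ is odd.
\end{proof}

We can now prove the first inequality of Theorem \ref{t:main}.

\begin{prop}\label{p:easy}
We have $\delta\le C\eps$.
\end{prop}

\begin{proof}
Let $x,y\in S_X$. Replacing $y$ by $-y$ if necessary, we assume that $\|x-y\|\ge1$. Put $u=(x-y)/\|x-y\|$.

For $t\in\R$, the norm of $x-y+t(x+y)$ is at least $2\min(|t|,1)$ and at least $\|x-y\|-2|t|$, hence at least $\|x-y\|/2$. So there is $f\in X^*$ with $\|f\|\le2$, $f(u)=1$ and $f(x+y)=0$. The involution $z\mapsto z-2f(z)u$ maps $x$ to $y$ and has norm at most $5$. Thus $\delta\le4$, and we may assume that $\eps$ is smaller than any given absolute constant.

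Let $Rz=z-2\ell_u(z)u$. Let $E$ be a subspace of dimension at most $2$ containing $u$, with $Q$ as in \eqref{e:Q}. By Lemma \ref{l:linear}, $|\ell_u(z)-Q(u,z)|\le C\eps\|z\|$ on $E$, so $R|_E$ is within $C\eps$ of the $Q$-orthogonal reflection along $u$. It follows that $R$ is a $C\eps$-isometry. For $E=\operatorname{span}(x,y)$, that reflection maps $x$ to
\[
y-\frac{Q(x,x)-Q(y,y)}{Q(x-y,x-y)}\,(x-y),
\]
so $\|Rx-y\|\le C\eps$. If $x^*$ is a norming functional of $x$, then $z\mapsto Rz+x^*(z)(y-Rx)$ is a $C\eps$-isometry which maps $x$ to $y$.
\end{proof}

\section{A canonical log-concave measure}\label{s:measure}

We identify $X$ with $\R^n$ in such a way that $\int e^{-nF(w)/2}\,dw=1$. Let $\mu$ be the probability measure with density $e^{-nF/2}$, and let $W,W',W_1,W_2,\dots$ be independent random vectors with law $\mu$. Since $\vol(tB)=t^n\vol(B)$, the variable $nF(W)$ has the $\chi^2$ distribution with $n$ degrees of freedom. Thus $\E F(W)=1$, and
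\[
\vol(B)=\frac{(n/2)^{n/2}}{\Gamma(n/2+1)}=e^{n/2-o(n)}\qquad(n\to\infty).
\]
Put $\lambda=1+\delta$. If $T$ is a $\delta$-isometry, then $\lambda^{-n}\le|\det T|\le\lambda^n$, and a comparison of densities gives
\begin{equation}\label{e:dom}
\Law(TW)\le\lambda^{2n}\Law(\lambda W).
\end{equation}

\begin{lemma}\label{l:auerbach}
We have $d_X\le(1+\delta)^{n+1}$.
\end{lemma}

\begin{proof}
By \eqref{e:dom}, the Euclidean norm $|f|=(\E f(W)^2)^{1/2}$ on $X^*$ satisfies $|T^*f|\le\lambda^{n+1}|f|$ for all $\delta$-isometries $T$. So its dual norm satisfies $|y|\le\lambda^{n+1}|x|$ for all $x,y\in S_X$.
\end{proof}

We shall use the following facts from convex geometry.
\begin{enumerate}
\item[(A)] (Markov's inequality.) A probability measure on $\R^n$ with invertible covariance matrix $\Sigma$ gives mass at least $1/2$ to an ellipsoid of volume at most $C^n(\det\Sigma)^{1/2}$.
\item[(B)] (The slicing theorem \cite{KL}.) If $p$ is an even log-concave probability density on $\R^n$ with covariance matrix $\Sigma$, then $c^n\le p(0)(\det\Sigma)^{1/2}\le C^n$.
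\item[(C)] (The Bourgain--Milman inequality \cite{BM}.) The unit ball $B^*$ of $X^*$ satisfies $\vol(B)\vol(B^*)\ge(c/n)^n$.
\item[(D)] (The Pr\'ekopa--Leindler inequality, in the form used by Maurey \cite{M} and by Bobkov and Ledoux \cite{BL}.) If $\varphi,\psi\colon X\to[-\infty,\infty)$ are Borel and
\[
\varphi(u)+\psi(v)\le\frac n2\Big(F(u)+F(v)-2F\Big(\frac{u+v}2\Big)\Big),\qquad u,v\in X,
\]
then $\int e^\varphi d\mu\int e^\psi d\mu\le1$. The same holds for $\mu\otimes\mu$ on $X\oplus_2X$.
\end{enumerate}

\smallskip
\emph{From now until the end of Section \ref{s:linear}, $X=X_k$ runs through a sequence of spaces such that $n\to\infty$ and $\delta\to0$.} We fix a free ultrafilter $\U$ on the integers and omit the index $k$. Limits, the notation $o(\cdot)$ and the word ``eventually'' refer to $\U$. A \emph{fixed} number is one that does not depend on $k$.

A sequence of events is \emph{negligible} if their probabilities $\Prob$ satisfy $\lim\frac1n\log\Prob<0$. A random vector $S$ has \emph{radius} $r$, where $r>0$ is fixed, if $\{|\,\|S\|-r|>\eta\}$ is negligible for every fixed $\eta>0$. For example, $W$ has radius $1$.

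\begin{lemma}\label{l:radius}
Let $a_1,\dots,a_m>0$ be fixed, and let $p$ be the density of $S=\sum a_iW_i$. Then $S$ has a radius $r$. Moreover, if $p_r$ is the density of $rW$ and $0<\eta\le1/2$ is fixed, then
\begin{equation}\label{e:shell}
p(x)\le e^{3\eta n+o(n)}p_r(x)\qquad\text{uniformly for }\big|\,\|x\|-r\big|\le\eta r.
\end{equation}
\end{lemma}

\begin{proof}
The density $p$ is even, positive and log-concave, hence continuous and nonincreasing along rays. By \eqref{e:dom}, $\Law(TS)\le\lambda^{2nm}\Law(\lambda S)$ for every $\delta$-isometry $T$, which gives $p(x)\le\lambda^{2nm}p(Tx/\lambda)$. Consequently,
\begin{equation}\label{e:radial}
p(x)\le\lambda^{2nm}p(y)\qquad\text{whenever }\lambda\|y\|\le\|x\|.
\end{equation}
Choose a unit vector $e$, put $q(t)=p(te)$, and let $t_0>0$ maximize $t^nq(t)$. Then $-n/t_0$ is a supergradient at $t_0$ of the concave function $\log q$, so $q(t)\le q(t_0)e^{n(1-t/t_0)}$ for all $t\ge0$. By \eqref{e:radial}, $p\ge\lambda^{-2nm}q(t_0)$ on $(t_0/\lambda)B$, whence $q(t_0)t_0^n\vol(B)\le e^{o(n)}$. Using \eqref{e:radial} again,
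\begin{equation}\label{e:gamma}
p(x)\le\lambda^{2nm}q(\|x\|/\lambda)\le\frac{e^{o(n)}}{t_0^n\vol(B)}\exp\Big(n-\frac{n\|x\|}{\lambda t_0}\Big).
\end{equation}
By Stirling's formula, the right-hand side is $e^{o(n)}$ times a probability density under which $n\|x\|/(\lambda t_0)$ has the Gamma distribution of parameter $n$. So $\{|\,\|S\|/t_0-1|>\eta\}$ is negligible for every fixed $\eta>0$.

Put $r=\lim t_0$. We have $r<\infty$ because $\|S\|\le\sum a_i\|W_i\|$, and $r>0$ because $p\le a_1^{-n}$. So $S$ has radius $r$. On the shell in \eqref{e:shell}, inequality \eqref{e:gamma} gives $p\le r^{-n}e^{-n/2+\eta n+o(n)}$, while $p_r\ge r^{-n}e^{-n(1+\eta)^2/2}$.
\end{proof}

\begin{prop}\label{p:noise}
Let $s>0$ be fixed. Then $F(x+sW)-F(x)\to s^2$ in probability, uniformly for $x$ in a ball of fixed radius.
\end{prop}

\begin{proof}
Let $S_1,\dots,S_l$ be independent sums as in Lemma \ref{l:radius}, with radii $\rho_1,\dots,\rho_l$. By \eqref{e:shell} with $\eta$ small enough, a subset of $X^l$ which is negligible for the law of $(\rho_1W_1,\dots,\rho_lW_l)$ is also negligible for the law of $(S_1,\dots,S_l)$. Hence
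\begin{equation}\label{e:subst}
\textstyle\sum S_i\ \text{ and }\ \sum\rho_iW_i\ \text{ have the same radius.}
\end{equation}
In particular, the radius $r_m$ of $S=W_1+\dots+W_m$ satisfies $r_{ml}=r_mr_l$.

We claim that $c\sqrt m\le r_m\le C\sqrt m$. By (B), the covariance matrix $\Sigma$ of $W$ satisfies $c^n\le(\det\Sigma)^{1/2}\le C^n$. The covariance matrix of $S$ is $m\Sigma$, so by (B) again the density $p$ of $S$ is at most $(C/\sqrt m)^n$. Thus eventually
\[
1/2\le\Prob(\|S\|\le2r_m)\le(Cr_m/\sqrt m)^n,
\]
which is the lower bound. By (A), eventually $S$ belongs with probability at least $1/4$ to the intersection of an ellipsoid of volume at most $(C\sqrt m)^n$ with the shell $\{r_m/2\le\|x\|\le3r_m/2\}$. On this shell $p\le(C/r_m)^n$ by \eqref{e:shell}. This gives the upper bound.

Applying the claim to the powers of $m$, we conclude that $r_m=\sqrt m$. By \eqref{e:subst}, $\sqrt m\,W'+\sqrt l\,W$ has radius $\sqrt{m+l}$. By homogeneity and approximation, $aW'+sW$ has radius $\rho=\sqrt{a^2+s^2}$ for every fixed $a>0$.

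Now let $x$ be a bounded sequence and $a=\lim\|x\|$. It is enough to show that $\|x+sW\|\to\rho$ in probability, and this is clear if $a=0$. Suppose that $a>0$ and that, for some fixed $0<\eta<a$, the probability of
\[
\big\{\|W\|\le2,\ \big|\,\|x+sW\|-\rho\big|>2\eta\big\}
\]
does not tend to $0$. Given $y$ with $|\,\|y\|-a|\le\eta/2$, choose a $\delta$-isometry $T$ with $Tx=\|x\|y/\|y\|$. On the above event we eventually have $|\,\|y+sTW/\lambda\|-\rho|>\eta$. By \eqref{e:dom},
\[
\Prob\big(\big|\,\|y+sW\|-\rho\big|>\eta\big)\ge e^{-o(n)},
\]
uniformly in $y$. Integrating with respect to the law of $y=aW'$, we contradict the fact that $aW'+sW$ has radius $\rho$.
\end{proof}

\section{Volume estimates and uniform convexity}\label{s:qual}

Let $\X=[X_k]_\U$. This Banach space is transitive, because $\delta\to0$. We show in this section that it is a Hilbert space. On $X$ and on $\X$ we write
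\[
D(z,v)=F(z+v)+F(z-v)-2F(z)=P(z,v)+2F(v).
\]
For fixed $\tau,s>0$, let
\[
\kappa(\tau,s)=-\lim\frac1n\log\sup_{\|z\|\le s}\mu\{v\in2B: D(z,v)\le\tau\}\in[0,\infty].
\]
The next lemma converts estimates of measure into inequalities valid for all pairs of vectors.

\begin{lemma}\label{l:transfer}
If $s^2\kappa(\tau,s)\to\infty$ as $s\to\infty$, then $D(y,x)\ge\tau F(x)$ for all $x,y\in\X$.
\end{lemma}

\begin{proof}
Suppose that $x=[x_k]$ and $y=[y_k]$ satisfy $\|x_k\|=1$ and $D(y,x)<\tau$. Fix $s>\|y\|$. We show that
\begin{equation}\label{e:kappa}
\kappa(\tau,2s)\le F(y)/(2s^2),
\end{equation}
which contradicts the hypothesis.

Fix a small $\eta>0$. The constants in $O(\eta)$ below may depend on $y$ and $s$. Given $v\in X$ with $|\,\|v\|-1|\le\eta$, choose a $\delta$-isometry $T$ with $Tx_k=v/\|v\|$, and put $y_v=Ty_k$. Eventually, for all such $v$,
\[
F(y_v)=F(y)+O(\eta),\qquad D(y_v,v)=D(y,x)+O(\eta).
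\]
We apply Proposition \ref{p:noise} to the three vectors $y_v$ and $y_v\pm v$. Eventually, for each $v$, with probability at least $1/2$ the vector $z=y_v+sW$ satisfies
\[
F(z)=F(y)+s^2+O(\eta),\qquad D(z,v)=D(y,x)+O(\eta),
\]
and moreover $|F(W)-1|\le\eta$. If $\eta$ is small, this implies $\|z\|\le2s$ and $D(z,v)\le\tau$. At such a point $z$, the ratio of the density of $sW$ to that of $y_v+sW$ is
\[
\exp\Big(-\frac n{2s^2}\big(F(z)-F(z-y_v)\big)\Big)=\exp\Big(-n\Big(\frac{F(y)}{2s^2}+O(\eta)\Big)\Big).
\]
Hence
\[
\Prob\big(\|sW\|\le2s,\ D(sW,v)\le\tau\big)\ge\tfrac12\exp\Big(-n\Big(\frac{F(y)}{2s^2}+O(\eta)\Big)\Big).
\]
This holds for $v$ in a subset of $2B$ whose $\mu$-measure tends to $1$. We integrate in $v$, apply Fubini's theorem and let $\eta\to0$ to obtain \eqref{e:kappa}.
\end{proof}

We apply Lemma \ref{l:transfer} twice. The first application rests on the change of variables by the gradient of the logarithmic Laplace transform, a device due to Klartag \cite{Kl}.

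\begin{lemma}\label{l:lens}
There is $\tau_0>0$ such that $\kappa(\tau_0,s)\ge1$ for all $s>0$.
\end{lemma}

\begin{proof}
We first show that for every $t\ge1$ there is $z_0\in X$ with
\begin{equation}\label{e:lens}
t\le\|z_0\|\le2t\qquad\text{and}\qquad\vol\{v:D(z_0,v)\le2\}\le C^n.
\end{equation}
For $f\in X^*$, let $p_f$ be the probability density proportional to $e^{nf-nF/2}$. Let $m(f)$ be its barycenter and $\Sigma_f$ its covariance matrix. The map $m$ is the gradient of a smooth strictly convex function, so it is injective, and its derivative is $n\Sigma_f$. The integral $\int e^{nf(\theta w)-nF(\theta w)/2}dw$ is proportional to $\theta^{-n}$, and differentiating at $\theta=1$ gives $\int Fp_f=1+f(m(f))$. Thus $\|m(f)\|^2\le1+\|f\|\|m(f)\|$, and $\|m(f)\|\le\|f\|+1$. It follows that
\[
\int_{t\le\|f\|\le2t}n^n\det\Sigma_f\,df\le(3t)^n\vol(B).
\]
The domain of integration has volume at least $t^n\vol(B^*)$. By (C), it contains some $f$ with $\det\Sigma_f\le C^n\vol(B)^2\le C^n$. Then $\max p_f\ge c^n$ by (A). The maximum is attained at a point $z_0$ with $\|z_0\|=\|f\|$. If $D(z_0,v)\le2$, then
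\[
p_f(z_0+v)\,p_f(z_0)\ge p_f(z_0+v)\,p_f(z_0-v)=p_f(z_0)^2e^{-nD(z_0,v)/2}\ge e^{-n}p_f(z_0)^2 .
\]
So $p_f(z_0+v)\ge c^n$, and \eqref{e:lens} follows since $\int p_f=1$.

Now fix $\tau,s>0$, let $\|z\|\le s$, and put $A=\{v\in2B:D(z,v)\le\tau\}$. If $\|z\|\le2\sqrt\tau$, then $2F(v)\le\tau+2F(z)\le9\tau$ on $A$, so $\vol(A)\le(C\sqrt\tau)^n$. Otherwise take $z_0$ as in \eqref{e:lens} for $t=\|z\|/(2\sqrt\tau)$, and put $\alpha=\|z\|/\|z_0\|\in[\sqrt\tau,2\sqrt\tau]$. Let $T$ be a $\delta$-isometry with $Tz=\alpha z_0$. Eventually, for all such $z$ and all $v\in A$, we have $D(\alpha z_0,Tv)\le2\tau\le2\alpha^2$. So $TA\subseteq\alpha\{v:D(z_0,v)\le2\}$, and again $\vol(A)\le(C\sqrt\tau)^n$. Since $\mu(A)\le\vol(A)$, any small enough $\tau_0$ will do.
\end{proof}

\begin{teor}\label{t:qual}
The space $\X$ is a Hilbert space. In other words, $\eps\to0$.
\end{teor}

\begin{proof}
By Lemmas \ref{l:transfer} and \ref{l:lens},
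\begin{equation}\label{e:2convex}
D(y,x)\ge\tau_0F(x),\qquad x,y\in\X,
\end{equation}
so $\X$ is uniformly convex. A transitive uniformly convex space is uniformly smooth (Finet \cite{F}; see also \cite[Theorem 3.1]{T}). Hence the derivative $F'$ of $F$ on $\X$ is uniformly continuous on bounded sets. The derivative of $D(z,\cdot)$ at $v$ is $s\,[F'((z+v)/s)-F'((z-v)/s)]$. So there are numbers $\omega(s)>0$, tending to $0$ as $s\to\infty$, such that in $\X$
\begin{equation}\label{e:lip}
|D(z,v)-D(z,w)|\le s\,\omega(s)\|v-w\|\qquad\text{if }\|z\|\le s\text{ and }\|v\|,\|w\|\le2.
\end{equation}

Fix $0<\gamma<1$ and $s>0$. Let $z\in X$ be any sequence with $\|z\|\le s$, and put
\[
A=\{v\in2B:D(z,v)\le2-2\gamma\},\qquad A'=\{w\in2B:D(z,w)\ge2-\gamma\}.
\]
By Proposition \ref{p:noise}, $\mu(A')\to1$. By \eqref{e:lip}, any sequences $v\in A$ and $w\in A'$ satisfy $\lim\|v-w\|\ge d$, where $d=\gamma/(s\,\omega(s))$. By \eqref{e:2convex},
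\[
\lim\ \inf_{v\in A,\,w\in A'}\Big(F(v)+F(w)-2F\Big(\frac{v+w}2\Big)\Big)\ge\frac{\tau_0d^2}4 .
\]
We apply (D) to functions which are constant on $A$ and on $A'$ respectively, and equal to $-\infty$ elsewhere. This gives $\mu(A)\mu(A')\le\exp(-n\tau_0d^2/8+o(n))$. Therefore
\[
s^2\kappa(2-2\gamma,s)\ge\frac{\tau_0\gamma^2}{8\,\omega(s)^2},
\]
which tends to infinity with $s$. Since $\gamma$ is arbitrary, Lemma \ref{l:transfer} shows that $P\ge0$ on $\X$. Finally $P(x+y,x-y)=-2P(x,y)$, so $P=0$ on $\X$.
\end{proof}

\section{The linear estimate}\label{s:linear}

Suppose that the second inequality of Theorem \ref{t:main} fails. Then there is a sequence of spaces with $\eps>0$ and
\begin{equation}\label{e:hyp}
\delta/\eps\to0 .
\end{equation}
Since $\eps\le1$, we have $\delta\to0$. Since $1+\eps\le(1+\delta)^{2n+2}$ by Lemma \ref{l:auerbach}, we have $n\to\infty$. So we are in the setting of the previous two sections, and $\eps\to0$ by Theorem \ref{t:qual}. We keep this sequence until we reach a contradiction. In what follows, $M\ge2$ is a fixed integer, and the constants $C$ do not depend on $M$.

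We first improve the bound on $P(x,h)$ for small $h$. The proof uses the splitting of martingales into blocks, as in Pisier \cite{Pi}.

\begin{lemma}\label{l:second}
Eventually, for all $x,h\in X$,
\[
|P(x,h)|\le C\eps\log M\,\big(M^{-4}F(x)+F(h)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{e:NJ} and homogeneity, we may assume that $\|h\|\le\|x\|=1$. Choose $N=2^j$ with $M^4\le N<2M^4$. By Lemma \ref{l:linear}, for every vector $u$ and every finitely valued random vector $Y$ with mean zero,
\[
|\E F(u+Y)-F(u)-\E F(Y)|\le C\eps\big(F(u)+\E F(Y)\big).
\]
Let $d_1,\dots,d_N$ be finitely valued martingale differences. We apply this inequality to $x$ and $\sum d_i$, then conditionally to the two halves of $\sum d_i$, then to the halves of each half, and so on. After $j+1$ steps we obtain, eventually,
\begin{equation}\label{e:mart}
\Big|\E F\Big(x+\sum d_i\Big)-1-\sum\E F(d_i)\Big|\le C\eps\log M\Big(1+\sum\E F(d_i)\Big).
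\end{equation}

We now construct a martingale starting at $x_0=x$. Given $x_{i-1}$, choose a $\delta$-isometry $T$ with $\|x_{i-1}\|Tx=x_{i-1}$. Put $d_i=\pm\|x_{i-1}\|Th$ with an independent uniform sign, and $x_i=x_{i-1}+d_i$. The conditional expectation of $F(x_i)-F(x_{i-1})-F(d_i)$ differs from $F(x_{i-1})P(x,h)/2$ by at most $C\delta F(x_{i-1})$, and $F(d_i)\le4F(x_{i-1})F(h)$. Let $\sigma=\sum_{i=1}^N\E F(x_{i-1})$. Then \eqref{e:mart} gives
\[
\big(|P(x,h)|/2-C\delta\big)\,\sigma\le C\eps\log M\,\big(1+4\sigma F(h)\big).
\]
It remains to note that $\sigma\ge N$ by Jensen's inequality, and that eventually $\delta\le\eps M^{-4}$.
\end{proof}

In the next lemma, $(X',\mu')$ is either $(X,\mu)$ or $(X\oplus_2X,\mu\otimes\mu)$, and $F$ and $P$ refer to $X'$. Both \eqref{e:NJ} and Lemma \ref{l:second} hold in $X'$. For a probability measure $\nu$ on $X'$ we write $H(\nu)=\frac1n\int\log\frac{d\nu}{d\mu'}\,d\nu$ for its normalized relative entropy.

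\begin{lemma}\label{l:conc}
Suppose that $\eps\le1/8$. Let $K>0$ and $A\ge0$, and let $g\colon X'\to\R$ be a continuous function such that, for all $v,h\in X'$,
\begin{gather*}
|g(v)|\le K\big(A+F(v)\big),\\
|g(v+h)+g(v-h)-2g(v)|\le K\Big(\frac{A+F(v)}{M^2}+F(h)\Big).
\end{gather*}
Then
\begin{equation}\label{e:first}
|g(v+h)-g(v)|\le CK\Big(\frac{A+F(v)}M+MF(h)\Big),
\end{equation}
and, for every probability measure $\nu$ with finite second moment,
\begin{equation}\label{e:transport}
\Big|\int g\,d\nu-\int g\,d\mu'\Big|\le CK\Big(\frac{A+1}M+M\big(H(\nu)+\eps\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $g_i=g(v+ih)$ for $0\le i\le M$. Then
\[
|g_1-g_0|\le\frac{|g_M-g_0|}M+M\max_{0<i<M}|g_{i+1}+g_{i-1}-2g_i|.
\]
Since $F(v+ih)\le2F(v)+2M^2F(h)$, this gives \eqref{e:first}. Let $K'$ denote the constant $CK$ which appears there.

Let $\Gamma(u,v)=F(u)+F(v)-2F((u+v)/2)$. By \eqref{e:NJ},
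\[
\Gamma(u,v)\ge\tfrac12F(u-v)-\eps\big(F(u)+F(v)\big)\ge\tfrac14F(u-v)-3\eps F(v).
\]
So \eqref{e:first} yields $g(u)-g(v)-G(v)\le4K'M\,\Gamma(u,v)$, where
\[
G(v)=K'\Big(\frac{A+F(v)}M+12M\eps F(v)\Big).
\]
With $\theta=n/(8K'M)$, the functions $\varphi=\theta g$ and $\psi=-\theta(g+G)$ satisfy the hypothesis of (D). By the variational formula for the entropy, (D) and Jensen's inequality,
\[
\int\varphi\,d\nu\le nH(\nu)+\log\int e^\varphi d\mu'\le nH(\nu)-\int\psi\,d\mu' .
\]
That is, $\int g\,d\nu-\int g\,d\mu'\le8K'MH(\nu)+\int G\,d\mu'$. We have $\int F\,d\mu'\le2$, and the same argument applies to $-g$.
\end{proof}

The second difference at $v$ of the function $g=P(z,\cdot)$ is $P(z+v,h)+P(z-v,h)-2P(v,h)$. So, by Lemma \ref{l:second}, Lemma \ref{l:conc} applies to $g$ with $K=C\eps\log M$ and $A=F(z)/M^2$. Putting $\pi(z)=\E P(z,W)$, we have eventually, for all $z$, $v$, $h$ and $\nu$,
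\begin{align}
|P(z,v+h)-P(z,v)|&\le C\eps\log M\Big(\frac{F(z)}{M^3}+\frac{F(v)}M+MF(h)\Big),\label{e:Plip}\\
\Big|\int P(z,v)\,d\nu(v)-\pi(z)\Big|&\le C\eps\log M\Big(\frac{F(z)}{M^3}+\frac1M+M\big(H(\nu)+\eps\big)\Big).\label{e:Pent}
\end{align}
The following is a sharper form of Proposition \ref{p:noise}.

\begin{prop}\label{p:pi}
We have $\pi(x)=o(\eps)$, uniformly for $x$ in a ball of fixed radius.
\end{prop}

\begin{proof}
All estimates below are uniform on balls of fixed radius. We first show that
\begin{equation}\label{e:piradial}
\pi(y)=\pi(x)+o(\eps)\qquad\text{when }\|y\|=\|x\|.
\end{equation}
Consider
\[
I(x)=\int e^{-n(F(w+x)+F(w-x))/4}\,dw=e^{-nF(x)/2}\,\E\,e^{-nP(x,W)/4}.
\]
If $\nu$ is the probability measure proportional to $e^{-nP(x,\cdot)/4}\mu$, then
\[
-\frac1n\log\E\,e^{-nP(x,W)/4}=\frac14\int P(x,v)\,d\nu(v)+H(\nu).
\]
This is at most $\pi(x)/4$ by Jensen's inequality. In \eqref{e:Pent} the coefficient of $H(\nu)$ is eventually at most $1$, and $M$ is arbitrary. So this quantity is also at least $\pi(x)/4-o(\eps)$, and
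\[
-\frac1n\log I(x)=\frac{F(x)}2+\frac{\pi(x)}4+o(\eps).
\]
If $y=Tx$ for a $\delta$-isometry $T$, a change of variables gives $I(y)\le\lambda^{2n}I(x/\lambda)$. The functions $F$ and $\pi$ are Lipschitz on balls, with constants independent of $k$. Since $\delta=o(\eps)$, we get $\pi(y)\ge\pi(x)-o(\eps)$ when $\|y\|=\|x\|$, and \eqref{e:piradial} follows by symmetry.

Next let $a=\|x\|$, $\alpha=(1+a^2)^{-1/2}$ and $\beta=a\alpha$. On $X'=X\oplus_2X$, consider the volume preserving involution
\[
U(w,w')=(\alpha w+\beta w',\ \beta w-\alpha w'),
\]
and the function $g(v)=F(Uv)-F(v)$. This function would vanish if $X$ were Euclidean, so \eqref{e:Q} gives $|g(v)|\le C\eps F(v)$. Its second difference is $P(Uv,Uh)-P(v,h)+2g(h)$. Hence Lemma \ref{l:conc} applies with $K=C\eps\log M$ and $A=0$. The image $\nu$ of $\mu'$ under $U$ is $e^{-ng/2}\mu'$. Since $g\circ U=-g$,
\[
\int g\,d\nu=-\int g\,d\mu'\qquad\text{and}\qquad H(\nu)=\frac12\int g\,d\mu'\le C\eps .
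\]
As $M$ is arbitrary, \eqref{e:transport} gives $\int g\,d\mu'=o(\eps)$. On the other hand, by the symmetry of $\mu$,
\[
\int g\,d\mu'=\E P(\alpha W,\beta W')=\alpha^2\,\E\pi(aW').
\]
So $\E\pi(aW')=o(\eps)$.

Finally, we apply \eqref{e:Plip} with $z=W$, $v=aW'/\|W'\|$ and $v+h=aW'$. Since $P$ is symmetric and $\E(\|W'\|-1)^2\to0$, we obtain $\E\pi(aW'/\|W'\|)=o(\eps)$. Together with \eqref{e:piradial}, this proves the proposition.
\end{proof}

Since $|\pi(z)|\le2\eps(F(z)+1)$ for all $z$, it follows that
\begin{equation}\label{e:piZ}
\E|\pi(Z)|=o(\eps)\qquad\text{whenever }\E\|Z\|^4\text{ is bounded.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:easy}, it remains to derive a contradiction from \eqref{e:hyp}. By the definition of $\eps$, there are $x_0,y_0$ with $\|y_0\|\le\|x_0\|=1$ and $P(y_0,x_0)\ge2\eps$. Moving this pair by multiples of $\delta$-isometries and using \eqref{e:hyp}, we find eventually, for each $v\ne0$, a vector $y(v)$ such that
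\[
\|y(v)\|<2\|v\|\qquad\text{and}\qquad P(y(v),v)>\eps F(v).
\]
These conditions are open, so the map $v\mapsto y(v)$ can be taken Borel, with countably many values.

Fix $M$. Let $V$ have law $\mu$ and be independent of $W$, and put
\[
Y=y(V),\qquad Z=Y+MW.
\]
For every vector $u$ we have $\E F(u+MW)=F(u)+M^2+M^2\pi(u/M)/2$. We apply this, conditionally on $V$, to $u=Y$ and to $u=Y\pm V$. By \eqref{e:piZ},
\begin{equation}\label{e:lower}
\E P(Z,V)=\E P(Y,V)+o(\eps)\ge\eps-o(\eps),
\end{equation}
and $\E F(Z)\le M^2+4+o(1)$.

Let $\nu_z$ be the conditional law of $V$ given $Z=z$. Then $n\,\E H(\nu_Z)$ is the mutual information of $V$ and $Z$. It is at most the relative entropy of $\Law(V,Z)$ with respect to $\mu\otimes\Law(MW)$, which equals $\frac n2\big(\E F(Z)/M^2-1\big)$. So eventually $\E H(\nu_Z)\le3/M^2$. We apply \eqref{e:Pent} with $\nu=\nu_z$, integrate with respect to the law of $Z$, and use \eqref{e:piZ}. This gives
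\[
\E P(Z,V)\le C\eps\,\frac{\log M}M+o(\eps).
\]
For $M$ large, this contradicts \eqref{e:lower}.
\end{proof}

\section{Banach--Mazur distances and ultraproducts}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:BM}]
For (a), we have $\eps(E)\le\eps(X)\le C\delta$, and Lemma \ref{l:kwapien} applies to $E$.

For (b), let $1\le p\le2$ and $\theta=1/p-1/2$. The space $X=\ell_p^n$ satisfies $d_X=n^\theta$, and $\eps(X)\le4^\theta-1\le2\theta$ by Clarkson \cite{C}. By Proposition \ref{p:easy}, $\delta(X)\le\delta$ when $\theta=c\delta$ and $c$ is small enough.
\end{proof}

\begin{remark}
Problem 5.1 of \cite{CFR} is also posed for \emph{$\delta$-transitive} spaces, in which every orbit of the isometry group on $S_X$ is $\delta$-dense. Here Auerbach's argument is enough. Let $|\cdot|$ be an invariant Euclidean norm whose maximum on $S_X$ equals $1$. The orbit of a maximizer is $\delta$-dense, so $|y|\ge1-\delta$ on $S_X$, and $d_X\le(1-\delta)^{-1}$ for $\delta<1$. Thus the two versions of the problem have opposite answers.
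\end{remark}

\begin{proof}[Proof of Corollary \ref{c:ultra}]
If $\X$ is not a Hilbert space, then $\lim_\U\eps(X_i)>0$. By Theorem \ref{t:main}, there are $\eta>0$ and, for $\U$-almost all $i$, unit vectors $x_i,y_i\in X_i$ such that no $\eta$-isometry maps $x_i$ to $y_i$. Let $[T_i]_\U$ be an isometry which maps $[x_i]_\U$ to $[y_i]_\U$. Both the maximum and the minimum of $\|T_iz\|$ on $S_{X_i}$ tend to $1$, and $\|T_ix_i-y_i\|\to0$. Let $x_i^*$ be a norming functional of $x_i$. Then, for $\U$-almost all $i$, the operator $z\mapsto T_iz+x_i^*(z)(y_i-T_ix_i)$ is an $\eta$-isometry mapping $x_i$ to $y_i$. This is a contradiction.
\end{proof}

\section{Questions and comments}

Our proof of Theorem \ref{t:main} is by contradiction and gives no value for $C$. The slicing theorem enters only once, to show that $r_m=\sqrt m$ in Proposition \ref{p:noise}. At that point a bound on isotropic constants which grows with $n$, however slowly, would not suffice, because no relation between $\delta$ and $n$ is assumed.

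\begin{ques}
Is there a proof of Theorem \ref{t:main} which avoids the slicing theorem, or which gives an explicit constant?
\end{ques}

Auerbach's argument also applies to convex transitive spaces, in which the closed convex hull of the orbit of each unit vector is the unit ball. This suggests a stronger form of our result.

\begin{ques}
Let $X$ be finite-dimensional. Suppose that, for every $x\in S_X$, the convex hull of the images of $x$ under the $\delta$-isometries contains the unit ball. Must $\eps(X)$ be small when $\delta$ is small, uniformly in the dimension?
\end{ques}

Finally, Corollary \ref{c:ultra} says nothing about isometries of an ultraproduct which are not ultraproducts of operators, since these need not respect volumes in any sense.

\begin{ques}
Is every reflexive transitive ultraproduct of finite-dimensional spaces a Hilbert space?
\end{ques}

\end{document}
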